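\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}

\title[Mori dream hosts for derived categories]
{Mori dream hosts for derived categories of smooth projective varieties over $\Fbar$}
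\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bondal asked whether the derived category of every smooth projective variety embeds
into that of a smooth Fano variety. We study the same question with Fano varieties
replaced by smooth Mori dream spaces, and answer it affirmatively over $\Fbar$.
More precisely, every smooth projective variety of positive dimension over $\Fbar$
lies on a smooth Fano weighted complete intersection whose blow-up along it has Picard
number two and finitely generated Cox ring. Over an arbitrary algebraically closed
field, the construction gives a smooth host whose nef, movable and effective cones are
rational polyhedral, and whose reductions at all closed points of a suitable model are
Mori dream spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background on Fano visitors}
Let $Y$ be a smooth projective variety. A smooth projective variety $X$ is called a
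\textit{host} of $Y$ if there is a fully faithful exact functor
\begin{align*}
\Db(Y) \hookrightarrow \Db(X)
\end{align*}
between the bounded derived categories of coherent sheaves. Bondal asked whether every
$Y$ has a Fano host (see \cite{BBF, KKLL}). When it does, $Y$ is called a
\textit{Fano visitor}.

The answer is known for special classes of complex varieties. Among them are complete
intersections by Kiem-Kim-Lee-Lee \cite{KKLL}, curves by the works of Narasimhan
\cite{Nar} and Fonarev-Kuznetsov \cite{FK}, and general Enriques surfaces by Kuznetsov
\cite{Kuz} and Tufo \cite{Tufo}. See \cite{BBF, KL} for further examples, and \cite{KL}
for a version in which the host is an orbifold. These constructions use either a
presentation of $Y$ as a zero or degeneracy locus of the expected dimension, or a smooth
moduli space of bundles on $Y$. Neither is available for an arbitrary variety.

\subsection{Motivation on Mori dream hosts}
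In characteristic zero, the Cox ring of a smooth Fano variety is finitely generated
\cite{BCHM}, i.e.\ it is a Mori dream space in the sense of Hu-Keel \cite{HK}. So a
positive answer to Bondal's question would give a positive answer to the following one,
which makes sense over any algebraically closed field.

\begin{ques}\label{ques}
Does every smooth projective variety have a host which is a Mori dream space?
\end{ques}

We stress that a host is required to be smooth. As far as we know, Question~\ref{ques}
has not been answered over any field.

By Orlov's theorem \cite{Orl}, the blow-up of a projective space along $Y$ is a host as
soon as $Y$ has codimension at least two. For a curve embedded by a complete linear
system of large degree, the birational models of this blow-up are Thaddeus' moduli spaces
of stable pairs \cite{Tha}. In general, however, it is not a Mori dream space. Its nef
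cone can be irrational already for a smooth curve in $\PP^3$ \cite{Cut2}.

\subsection{Main results}
Our main result answers Question~\ref{ques} over $\Fbar$, in all dimensions and for all
primes $p$.

\begin{thm}\label{intro:main}\emph{(Theorem \ref{thm:main})}
Let $Y$ be a smooth projective variety of positive dimension over $\Fbar$. There is a
closed embedding $Y\subset Z$ of codimension at least two into a smooth Fano weighted
complete intersection, such that
\begin{align*}
X=\Bl_Y Z
\end{align*}
is a Mori dream space with $\Pic(X)\cong\ZZ^2$. In particular, $Y$ has a host which is a
Mori dream space.
\end{thm}

No condition is imposed on the Kodaira dimension, the irregularity or the cones of
divisors of $Y$. The variety $X$ is constructed in the same way over every algebraically
closed field, and there we obtain the following.

\begin{thm}\label{intro:any}\emph{(Proposition \ref{prop:cones}, Theorem \ref{thm:any})}
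Let $Y$ be a smooth projective variety of positive dimension over an algebraically closed
field $k$. Then $Y$ has a host $X$ with $\Pic(X)\cong\ZZ^2$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the nef, movable and effective cones of $X$ are closed and rational polyhedral;
\item $X$ has a smooth projective model over a finitely generated subring
$\Lambda\subset k$, whose geometric fibers over all closed points of $\Spec\Lambda$ are
Mori dream spaces.
\end{enumerate}
\end{thm}

These results do not answer Bondal's question, since our hosts are not Fano. We also do
not settle Question~\ref{ques} over fields other than $\Fbar$. The reasons are explained
in Section~\ref{sec:rmk}.

\subsection{Idea of the proof}
We embed $Y$ into a weighted projective space $\PP_0$ of dimension $m$, add variables
$u_1,\ldots,u_r$ of weight one, and take for $Z$ the intersection of $m-1$ general
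hypersurfaces through $Y$. Let $H$ be the pull-back of $\oO(1)$ to $X$ and $E$ the
exceptional divisor. The new variables give $r=\dim X-1$ sections of $H-E$, whose common
zero locus is a smooth curve $\Gamma$. This curve is all that $X$ retains of
$\Bl_Y\PP_0$, whose birational geometry we do not control.

The weights of $\PP_0$ are chosen so that
\begin{align}\label{intro:neg}
(H-E)\cdot\Gamma<0.
\end{align}
This inequality fails if one simply takes hypersurfaces of large degree in an ordinary
projective space. It implies that $\Gamma$ spans an extremal ray. The supporting divisor
of this ray is semiample over $\Fbar$ by a theorem of Keel \cite{Keel}, so a multiple of
it has a section which is nowhere zero on $\Gamma$. We then have $\dim X$ sections without
common zeros, all on the same side of an ample ray. Together with the obvious sections on
the other side, they force finite generation of the Cox ring.

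The last step (Proposition~\ref{prop:crit}) is a variant of known criteria for symbolic
Rees algebras to be Noetherian, see Huneke \cite{Hun} and Cutkosky-Herzog-Srinivasan
\cite{CHS}. The use of positive characteristic to contract curves and to prove finite
generation goes back to Artin \cite{Art} and Cutkosky \cite{Cut1}.

\subsection{Notation and convention}
We work over an algebraically closed field $k$, of any characteristic unless stated
otherwise. Varieties are irreducible. We use additive notation for line bundles. For
divisor classes $D_1$, $D_2$, we write $\langle D_1,D_2\rangle$ for the cone of their
non-negative real linear combinations.

\section{Cox rings}

\subsection{Definitions and known results}
Let $X$ be a smooth projective variety such that $\Pic(X)$ is free of finite rank. After
a choice of line bundles forming a basis, its \textit{Cox ring} is
\begin{align*}
\Cox(X)=\bigoplus_{D\in\Pic(X)}H^0(X,D).
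\end{align*}
This is a domain. Its fraction field is a purely transcendental extension of $k(X)$, of
transcendence degree equal to the rank of $\Pic(X)$. We call $X$ a
\textit{Mori dream space} if $\Cox(X)$ is a finitely generated $k$-algebra
(cf.~\cite[Prop.~2.9]{HK}).

Besides Bertini's theorems for very ample linear systems, we use the following three
results.

\begin{thm}\label{thm:orlov}\emph{(Orlov \cite{Orl})}
If $Y\subset Z$ are smooth projective varieties and $Y$ has codimension at least two,
then there is a fully faithful exact functor $\Db(Y)\to\Db(\Bl_YZ)$.
\end{thm}

\begin{thm}\label{thm:sga}\emph{(Grothendieck \cite[Exp.~XI, Thm.~3.13]{SGA2})}
If a Noetherian local ring is a complete intersection of dimension at least four, then
every line bundle on its punctured spectrum is trivial.
\end{thm}

For a nef line bundle $M$ on a projective variety, let $\mathbb{E}(M)$ be the closure of
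the union of the positive dimensional subvarieties on which $M$ is not big, with its
reduced structure.

\begin{thm}\label{thm:keel}\emph{(Keel \cite[Thm.~0.2]{Keel})}
In positive characteristic, a nef line bundle $M$ on a projective variety is semiample if
and only if its restriction to $\mathbb{E}(M)$ is semiample.
\end{thm}

\subsection{A criterion for finite generation}

\begin{prop}\label{prop:crit}
Let $X$ be a smooth projective variety with $\Pic(X)\cong\ZZ^2$, and let $A$ be an ample
class. Let $a_1,\ldots,a_\mu$ and $b_1,\ldots,b_\nu$ be non-zero homogeneous elements of
$\Cox(X)$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item the degrees of the $a_i$ lie strictly on one side of the line
$\mathbb{R}A\subset\Pic(X)_{\mathbb{R}}$, and the degrees of the $b_j$ lie strictly on
the other side;
\item the $a_i$ have no common zero on $X$, and the $b_j$ have no common zero on $X$;
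\item $\mu\leqslant\dim X$ and $\nu\leqslant\dim X$.
\end{enumerate}
Then $\Cox(X)$ is a finite module over $k[a_1,\ldots,a_\mu,b_1,\ldots,b_\nu]$. In
particular, $X$ is a Mori dream space.
\end{prop}

\begin{proof}
Put $R=\Cox(X)$, and let $R_0\subset R$ be the subalgebra generated by the $a_i$ and the
$b_j$. By (i), for each pair $(i,j)$ there is a monomial $g_{ij}$ in $a_i$ and $b_j$,
with both exponents positive, whose degree is an integer multiple of $A$. This multiple
is positive, since the divisor of $g_{ij}$ is effective and non-zero. After taking powers,
we may assume that all the $g_{ij}$ have the same degree. By (ii) they have no common
zero, so they define a finite morphism from $X$ to a projective space. Therefore
\begin{align*}
R^{(A)}=\bigoplus_{l\geqslant0}H^0(X,lA)
\end{align*}
is finite over $k[g_{ij}]$. In particular, it is integral over $R_0$.

Fix $(i,j)$ and a homogeneous element $\phi\in R$. By (i), there are integers $N>0$ and
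$\alpha,\beta\geqslant0$ with $\phi^Na_i^\alpha b_j^\beta\in R^{(A)}$. It follows that
\begin{align}\label{integral}
\text{every element of $R$ is integral over } R_0[1/(a_ib_j)].
\end{align}
The fraction field $K$ of $R$ is finitely generated over $k$. So \eqref{integral} shows
that $K$ is a finite extension of the fraction field of $R_0$. Let $\widetilde R$ be the
integral closure of $R_0$ in $K$. It is a finite $R_0$-module, and a normal domain of
dimension $\dim X+2$.

By \eqref{integral}, every element of $R$ is a regular function on the complement of
\begin{align*}
\{a_1=\cdots=a_\mu=0\}\cup\{b_1=\cdots=b_\nu=0\}\subset\Spec\widetilde R.
\end{align*}
The first of these two sets is finite over $\mathbb{A}^\nu$ via the $b_j$, and the second
is finite over $\mathbb{A}^\mu$ via the $a_i$. By (iii), both have codimension at least
two. Since $\widetilde R$ is normal, we obtain $R_0\subset R\subset\widetilde R$. Hence
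$R$ is a finite $R_0$-module.
\end{proof}

\section{Construction of hosts}\label{sec:constr}

In this section, $Y$ is a smooth projective variety of dimension $n\geqslant1$.

\subsection{A weighted embedding}
Choose an embedding $Y\subset\PP^{n+t}$ with $t\geqslant1$, and homogeneous coordinates
\begin{align*}
x=(x_0,\ldots,x_n),\qquad z=(z_1,\ldots,z_t)
\end{align*}
such that $Y\cap\{x=0\}=\emptyset$. Choose $d\geqslant2$ such that the ideal sheaf of $Y$
is generated by forms $f_\alpha(x,z)$ of degree $d$. We set
\begin{align*}
c=t(n+1),\qquad m=n+c.
\end{align*}
Then we choose integers $w$, $\delta$, $r$, in this order, with
\begin{align}\label{constants}
w>(d+1)^{m-1},\qquad \delta=(d+1)w,\qquad r\geqslant(m-1)\delta.
\end{align}
Note that $m-1\geqslant2n$, so $r\geqslant2n+2$.

Consider the polynomial ring
\begin{align*}
S=k[x_i,\,y_{ij},\,u_l],\qquad
0\leqslant i\leqslant n,\quad1\leqslant j\leqslant t,\quad1\leqslant l\leqslant r,
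\end{align*}
graded by $\deg x_i=\deg u_l=1$ and $\deg y_{ij}=w$. We put
\begin{align*}
\PP=\Proj S\ \supset\ \PP_0=\{u=0\}\ \supset\ \Sigma=\{x=u=0\}.
\end{align*}
Their dimensions are $m+r$, $m$ and $c-1$ respectively. The open set
$\PP\setminus\Sigma$ is covered by the affine spaces $\{x_i\neq0\}$ and $\{u_l\neq0\}$,
and $\oO(1)$ is invertible on it. The sheaf $L=\oO(w)$ is a very ample line bundle on
$\PP$. It embeds $\PP_0$ as a cone over the $w$-th Veronese embedding of $\PP^n$, hence
\begin{align}\label{degP0}
L^m\cdot\PP_0=w^n.
\end{align}

We map $Y$ to $\PP_0\setminus\Sigma$ by keeping the coordinates $x_i$ and setting
\begin{align}\label{embed}
y_{ij}=x_i^{w-1}z_j,\qquad u_l=0.
\end{align}
The pull-back of $L$ is $\oO_Y(w)$.

\begin{lem}\label{lem:gen}
The morphism \eqref{embed} is a closed embedding, and the ideal sheaf of $Y$ in $\PP$ is
generated by elements of $S$ of degree $dw$.
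\end{lem}

\begin{proof}
Write $y_i=(y_{i1},\ldots,y_{it})$. The following elements of $S$ vanish on $Y$:
\begin{align}\label{equations}
f_\alpha(x_i^{w-1}x,\,y_i),\qquad
x_i^{w-1}y_{i'j}-x_{i'}^{w-1}y_{ij},\qquad u_l.
\end{align}
Their degrees are $dw$, $2w-1$ and $1$. On the chart $x_i=1$ they become
$f_\alpha(x,y_i)$, $y_{i'j}-x_{i'}^{w-1}y_{ij}$ and $u_l$. So on this chart they define a
closed subscheme which \eqref{embed} identifies with $Y\cap\{x_i\neq0\}$. As $Y$ is proper
and covered by these charts, \eqref{embed} is a closed embedding. After multiplying by
powers of $x_i$, we obtain generators of degree $dw$ for its ideal on each of these
charts.

It remains to find, for each point with $x=0$, an element of degree $dw$ which vanishes
on $Y$ but not at this point. If some $u_l$ is non-zero there, we take $u_l^{dw}$.
Otherwise some $y_i$ is non-zero there. Then some $f_\alpha(0,y_i)$ is non-zero, because
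$Y\cap\{x=0\}=\emptyset$ in $\PP^{n+t}$, and we take the corresponding element in
\eqref{equations}.
\end{proof}

Let $\mathbb{B}=\Bl_Y\PP$, with exceptional divisor $E$. We use the same letters $L$ and
$\Sigma$ on $\mathbb{B}$, and denote by $H$ the pull-back of $\oO(1)$ to the smooth
variety $\mathbb{B}\setminus\Sigma$. Let $V\subset S_\delta$ be the space of elements of
degree $\delta$ vanishing on $Y$.

By Lemma~\ref{lem:gen}, the line bundle $dL-E$ is globally generated, and the elements of
degree $dw$ vanishing on $Y$ embed $\mathbb{B}$ into the product of $\PP$ with a
projective space. Composing with the Segre embedding, we see that $V$ is a very ample
linear system of
\begin{align*}
A=(d+1)L-E.
\end{align*}

Let $B=\Bl_Y\PP_0\subset\mathbb{B}$ be the strict transform of $\PP_0$, and let $e$ be the
canonical section of $\oO(E)$. On $\mathbb{B}\setminus\Sigma$ we write
\begin{align}\label{def:v}
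u_l=e\,v_l,\qquad v_l\in H^0(\mathbb{B}\setminus\Sigma,\,H-E).
\end{align}
Locally along $Y$, the $u_l$ extend to a system of generators of the ideal of $Y$ with
independent differentials. Hence $B\setminus\Sigma$ is the zero scheme of
$v_1,\ldots,v_r$.

\subsection{A numerical estimate}
The following lemma is the reason for using the weight $w$.

\begin{lem}\label{lem:num}
On the $m$-dimensional variety $B$, we have
\begin{align*}
\frac1w\,L\cdot A^{m-1}<E\cdot A^{m-1}.
\end{align*}
\end{lem}

\begin{proof}
The classes $L$ and $A$ are nef, and $(d+1)L-A=E$ is effective on $B$. Replacing the
factors $A$ by $(d+1)L$ one at a time and using \eqref{degP0}, we get
\begin{align*}
\frac1w\,L\cdot A^{m-1}\leqslant(d+1)^{m-1}w^{n-1}.
\end{align*}
On the other hand, $A$ is the sum of the nef classes $L$ and $dL-E$. The exceptional
divisor of $B$ is a $\PP^{c-1}$-bundle over $Y$, and $dL-E$ restricts to $\oO(1)$ on its
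fibers. Since $m-1=n+(c-1)$, we have
\begin{align*}
E\cdot A^{m-1}\geqslant E\cdot L^n\cdot(dL-E)^{c-1}=L^n\cdot Y\geqslant w^n.
\end{align*}
The lemma follows from the choice of $w$ in \eqref{constants}.
\end{proof}

\subsection{Complete intersections through $Y$}
We collect the properties needed later in a definition, which we will also apply to
reductions modulo primes.

\begin{defi}\label{def:adm}
Let $Y\subset\PP_0\setminus\Sigma$ be a smooth projective variety of dimension $n$, and
let $Z\subset\PP$ be the zero scheme of $m-1$ elements of $S_\delta$ vanishing on $Y$. We
call the pair $(Y,Z)$ admissible if the following conditions hold:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $Z$ is a smooth variety of dimension $r+1$, disjoint from $\Sigma$;
\item the class $A=\delta H-E$ is ample on $X=\Bl_YZ$;
\item the zero scheme $\Gamma\subset X$ of the sections $v_l=u_l/e$ of $H-E$ is a smooth
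connected curve;
\item $H\cdot\Gamma<E\cdot\Gamma$.
\end{enumerate}
\end{defi}

\begin{prop}\label{prop:exist}
Let $Y$ be embedded by \eqref{embed}, let $F_1,\ldots,F_{m-1}\in V$ be general, and let
$Z\subset\PP$ be their zero scheme. Then $(Y,Z)$ is admissible.
\end{prop}

\begin{proof}
Let $X\subset\mathbb{B}$ be the zero scheme of the sections $F_i/e$ of $A$. We have
$\dim\Sigma=c-1<m-1$, so $X\cap\Sigma=\emptyset$. By Bertini's theorems for the very ample
system $V$, the scheme $X$ is a smooth variety of dimension $r+1$, and $X\cap B$ is a
smooth connected curve.

Next we identify $X$ with $\Bl_YZ$. The vector bundle $N^\vee_{Y/\PP}\otimes\oO(\delta)$
has rank $c+r$, and it is generated by the differentials of the elements of $V$. At a
given point of $Y$, linear dependence of $dF_1,\ldots,dF_{m-1}$ is therefore a condition
of codimension
\begin{align*}
(c+r)-(m-1)+1=r-n+2>n
\end{align*}
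on $V^{m-1}$. So for general $F_i$, the differentials are independent at every point of
$Y$. Locally along $Y$, the $F_i$ then extend to a system of generators of the ideal of
$Y$ with independent differentials. It follows that $Z$ is smooth of dimension $r+1$ along
$Y$, and that the zero scheme of the $F_i/e$ is the strict transform of $Z$. Thus
$X=\Bl_YZ$, and (i) and (ii) hold.

Since $\Gamma=X\cap B$, we have (iii). Finally $\Gamma$ is the intersection of $m-1$
divisors of class $A$ on $B$, and $L=wH$ on $X$. So (iv) is Lemma~\ref{lem:num}.
\end{proof}

\begin{lem}\label{lem:pic}
Let $(Y,Z)$ be admissible. Then $Z$ is a Fano variety, $X=\Bl_YZ$ is a host of $Y$, and
\begin{align*}
\Pic(X)=\ZZ H\oplus\ZZ E.
\end{align*}
\end{lem}

\begin{proof}
By adjunction,
\begin{align}\label{KZ}
-K_Z=\oO_Z\big(n+1+cw+r-(m-1)\delta\big),
\end{align}
which is ample by \eqref{constants}. The codimension of $Y$ in $Z$ is
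$r+1-n\geqslant2$, so $X$ is a host of $Y$ by Theorem~\ref{thm:orlov}.

It remains to show that $\oO_Z(1)$ generates $\Pic(Z)$. Let $T$ be the quotient of $S$ by
the equations of $Z$. It is a graded complete intersection of dimension $r+2\geqslant4$.
Let $U\subset\Spec T$ be the complement of the vertex. Since $Z\cap\Sigma=\emptyset$, the
map $\pi\colon U\to Z$ is a $\mathbb{G}_m$-torsor. In particular $U$ is smooth and $T$ is
normal. For a line bundle $N$ on $Z$, the graded $T$-module $H^0(U,\pi^*N)$ is finitely
generated and reflexive of rank one. By Theorem~\ref{thm:sga}, its localization at the
vertex is free. By the graded Nakayama lemma it is isomorphic to $T(l)$ for some $l$, so
$N\cong\oO_Z(l)$.
\end{proof}

\section{Cones of divisors}\label{sec:cones}

In this section, $(Y,Z)$ is an admissible pair and $X=\Bl_YZ$.

\subsection{The wall defined by $\Gamma$}
We set
\begin{align*}
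h=H\cdot\Gamma,\qquad\varepsilon=E\cdot\Gamma,\qquad
D=H-E,\qquad M=\varepsilon H-hE.
\end{align*}
Conditions (ii) and (iv) of Definition~\ref{def:adm} give $h<\varepsilon<\delta h$, and in
particular $h>0$. So the rays spanned by
\begin{align}\label{order}
E,\quad H,\quad A,\quad M,\quad D
\end{align}
are distinct and occur in this order. We have $M\cdot\Gamma=0$ and
\begin{align}\label{decomp}
(\delta-1)M=(\varepsilon-h)A+(\delta h-\varepsilon)D,
\end{align}
where both coefficients on the right hand side are positive.

\begin{lem}\label{lem:M}
The class $M$ is nef, and $\mathbb{E}(M)=\Gamma$.
\end{lem}

\begin{proof}
Let $W\neq\Gamma$ be a subvariety of $X$ of positive dimension. Some $v_l$ does not vanish
identically on $W$, so $D|_W$ is effective. By \eqref{decomp}, $M|_W$ is big. In
particular $M$ has positive degree on every curve other than $\Gamma$. As
$M\cdot\Gamma=0$, the lemma follows.
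\end{proof}

\subsection{Nef, movable and effective cones}

\begin{prop}\label{prop:cones}
We have
\begin{align*}
\Nef(X)=\langle H,M\rangle,\qquad
\Mov(X)=\langle H,D\rangle,\qquad
\Eff(X)=\langle E,D\rangle.
\end{align*}
\end{prop}

\begin{proof}
Let $\ell$ be a line in a fiber of $E\to Y$. The classes $H$ and $M$ are nef, and
$H\cdot\ell=M\cdot\Gamma=0$. This gives the nef cone.

The classes $E$ and $D$ are effective. To see that they lie on the boundary of the
effective cone, it is enough to find for each of them a non-zero linear form which
vanishes on it and is non-negative on all prime divisors. For $E$, we take
$G\mapsto G\cdot H^r$, which vanishes on $E$ because $n<r$. For $D$, we take
\begin{align*}
\varphi(G)=G\cdot M\cdot D^{r-1}.
\end{align*}
We have $\varphi(D)=M\cdot\Gamma=0$.

Consider the morphism
\begin{align*}
[v_1:\cdots:v_r]\colon X\setminus\Gamma\to\PP^{r-1}.
\end{align*}
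It is dominant, since $\Gamma$ is smooth of codimension $r$ and so the $v_l$ are part of a
system of local coordinates at any point of $\Gamma$. For a general
$\lambda\in\PP^{r-1}$, let $X_\lambda\subset X$ be the zero scheme of the $r-1$ linear
combinations of the $v_l$ which define $\lambda$. As a set, it is the union of $\Gamma$
and the fiber over $\lambda$. So it has pure dimension two, and its class is $D^{r-1}$.

Let $G$ be a prime divisor. For general $\lambda$, the intersection $G\cap X_\lambda$ has
dimension at most one. Since $M$ is nef, we get $\varphi(G)\geqslant0$. Moreover $M$ is
nef and big on each component of $X_\lambda$ by Lemma~\ref{lem:M}, so $\varphi(A)>0$.
This gives the effective cone.

Finally $H$ is semiample, and the base locus of $D$ is contained in the curve $\Gamma$.
So $\langle H,D\rangle\subset\Mov(X)$. A class $\alpha H+\beta E$ with $\beta>0$ is
negative on the lines $\ell$, which cover $E$, so it is not movable. Together with the
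description of $\Eff(X)$, this gives the movable cone.
\end{proof}

\section{Finite generation}

\subsection{Admissible pairs in positive characteristic}
We keep the notation of Section~\ref{sec:cones}.

\begin{prop}\label{prop:fg}
Let $(Y,Z)$ be an admissible pair over an algebraically closed field of positive
characteristic. If $M|_\Gamma$ is a torsion line bundle, then $X=\Bl_YZ$ is a Mori dream
space. This condition always holds over $\Fbar$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:M} and Theorem~\ref{thm:keel}, the line bundle $M$ is semiample. So for
some $N>0$ there is a section $s\in H^0(X,NM)$ which is not identically zero on $\Gamma$.
As $M\cdot\Gamma=0$, it is nowhere zero on $\Gamma$.

By Lemma~\ref{lem:pic}, we have $\Pic(X)\cong\ZZ^2$. We apply
Proposition~\ref{prop:crit} to the ample class $A$ and the elements
\begin{align*}
(a_1,\ldots,a_{n+2})=(x_0,\ldots,x_n,e),\qquad
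(b_1,\ldots,b_{r+1})=(v_1,\ldots,v_r,s).
\end{align*}
They are non-zero. Indeed the $x_i$ define a finite, hence surjective, morphism
$Y\to\PP^n$, and the $r$ sections $v_l$ cut out a subscheme of codimension $r$.

The degrees of the $a_i$ are $H$ and $E$, and those of the $b_j$ are $D$ and $NM$. So
condition (i) follows from \eqref{order}. The zero locus of $e$ maps to $Y$, where the
$x_i$ have no common zero. The common zero locus of the $v_l$ is $\Gamma$, where $s$ has
no zero. This gives condition (ii). Condition (iii) holds since
\begin{align*}
n+2\leqslant r+1=\dim X.
\end{align*}
Therefore $X$ is a Mori dream space.

The line bundle $M|_\Gamma$ has degree zero. Over $\Fbar$, it is a point of the Jacobian
of $\Gamma$ defined over some finite field, so it is torsion.
\end{proof}

\subsection{Proofs of the main results}

\begin{thm}\label{thm:main}
Let $Y$ be a smooth projective variety of positive dimension over $\Fbar$. There is a
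closed embedding $Y\subset Z$ of codimension at least two into a smooth Fano weighted
complete intersection, such that $X=\Bl_YZ$ is a Mori dream space with
$\Pic(X)\cong\ZZ^2$. Moreover there is a fully faithful exact functor $\Db(Y)\to\Db(X)$.
\end{thm}

\begin{proof}
We take the admissible pair given by Proposition~\ref{prop:exist}, and apply
Lemma~\ref{lem:pic} and Proposition~\ref{prop:fg}.
\end{proof}

\begin{thm}\label{thm:any}
Let $Y$ be a smooth projective variety of positive dimension over an algebraically closed
field $k$, and let $X=\Bl_YZ$ be the host given by Proposition~\ref{prop:exist}. Then $X$
has a smooth projective model over a finitely generated subring $\Lambda\subset k$, whose
geometric fibers over all closed points of $\Spec\Lambda$ are Mori dream spaces.
\end{thm}

\begin{proof}
Choose a finitely generated subring $\Lambda\subset k$ over which $Y$ and the equations of
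$Z$ are defined. This gives models $\mathcal{Y}\subset\mathcal{Z}$ in the weighted
projective space over $\Lambda$. Put $\mathcal{X}=\Bl_{\mathcal{Y}}\mathcal{Z}$.

After inverting a non-zero element of $\Lambda$, we may assume the following. The schemes
$\mathcal{Y}$ and $\mathcal{Z}$ are disjoint from $\{x=u=0\}$, and $\mathcal{Y}$ is
contained in $\{u=0\}$. The schemes $\mathcal{Y}$, $\mathcal{Z}$ and the zero scheme of
the $v_l$ on $\mathcal{X}$ are smooth over $\Lambda$, with geometrically connected fibers.
The line bundle $A$ on $\mathcal{X}$ is relatively ample.

Then the blow-up commutes with base change, and the numbers $H\cdot\Gamma$ and
$E\cdot\Gamma$ are the same on all fibers. So every geometric fiber of
$(\mathcal{Y},\mathcal{Z})$ is an admissible pair. The residue field of a closed point of
$\Spec\Lambda$ is finite, and we conclude by Proposition~\ref{prop:fg}.
\end{proof}

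Together with Lemma~\ref{lem:pic} and Proposition~\ref{prop:cones}, this proves
Theorem~\ref{intro:any}. At the cost of raising the Picard number by one, we can also make
the anticanonical class big.

\begin{cor}\label{cor:big}
Every smooth projective variety of positive dimension over $\Fbar$ has a host which is a
Mori dream space of Picard number three with big anticanonical class.
\end{cor}

\begin{proof}
Let $X$ be as in Theorem~\ref{thm:main}, choose $N$ such that $NA-K_X$ is ample, and let
\begin{align*}
\rho\colon X'=\PP_X(\oO\oplus\oO(NA))\to X.
\end{align*}
The functor $\rho^*$ is fully faithful, so $X'$ is a host. Let $D_0$ and
$D_\infty\sim D_0+\rho^*(NA)$ be the two disjoint sections. The ring $\Cox(X')$ is the
polynomial ring over $\Cox(X)$ in the equations of $D_0$ and $D_\infty$, so it is finitely
generated. Finally
\begin{align*}
-K_{X'}=2D_0+\rho^*(NA-K_X)
\end{align*}
is big, since $D_0$ is effective and $\rho$-ample.
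\end{proof}

\subsection{Limits of the method}\label{sec:rmk}

\begin{rmk}
By \eqref{KZ} and the blow-up formula,
\begin{align*}
-K_X=(r-n)D+\big(2n+1+cw-(m-1)\delta\big)H.
\end{align*}
The coefficient of $H$ is negative. So $-K_X$ lies outside the effective cone by
Proposition~\ref{prop:cones}, and $X$ is not Fano.
\end{rmk}

\begin{rmk}
The ground field is used only in the proof of Proposition~\ref{prop:fg}, to show that $M$
is semiample. Over any algebraically closed field, the rest of that proof shows that $X$
is a Mori dream space if $M$ is semiample. This requires $M|_\Gamma$ to be torsion. We do
not know how to achieve this for an arbitrary $Y$ over a field other than $\Fbar$.
\end{rmk}

\begin{thebibliography}{BCHM10}

\bibitem[Art62]{Art}
M.~Artin, \emph{Some numerical criteria for contractability of curves on algebraic
surfaces}, Amer. J. Math. \textbf{84} (1962), 485--496.

\bibitem[BBF16]{BBF}
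M.~Bernardara, M.~Bolognesi, and D.~Faenzi, \emph{Homological projective duality for
determinantal varieties}, Adv. Math. \textbf{296} (2016), 181--209.

\bibitem[BCHM10]{BCHM}
C.~Birkar, P.~Cascini, C.~D. Hacon, and J.~McKernan, \emph{Existence of minimal models for
varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Cut91]{Cut1}
S.~D. Cutkosky, \emph{Symbolic algebras of monomial primes}, J. Reine Angew. Math.
\textbf{416} (1991), 71--89.

\bibitem[Cut00]{Cut2}
S.~D. Cutkosky, \emph{Irrational asymptotic behaviour of Castelnuovo-Mumford regularity},
J. Reine Angew. Math. \textbf{522} (2000), 93--103.

\bibitem[CHS10]{CHS}
S.~D. Cutkosky, J.~Herzog, and H.~Srinivasan, \emph{Asymptotic growth of algebras
associated to powers of ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{148} (2010),
55--72.

\bibitem[FK18]{FK}
A.~Fonarev and A.~Kuznetsov, \emph{Derived categories of curves as components of Fano
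manifolds}, J. Lond. Math. Soc. (2) \textbf{97} (2018), 24--46.

\bibitem[Gro68]{SGA2}
A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de
Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem[HK00]{HK}
Y.~Hu and S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000),
331--348.

\bibitem[Hun87]{Hun}
C.~Huneke, \emph{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34}
(1987), 293--318.

\bibitem[Kee99]{Keel}
S.~Keel, \emph{Basepoint freeness for nef and big line bundles in positive
characteristic}, Ann. of Math. (2) \textbf{149} (1999), 253--286.

\bibitem[KKLL17]{KKLL}
Y.-H. Kiem, I.-K. Kim, H.~Lee, and K.-S. Lee, \emph{All complete intersection varieties
are Fano visitors}, Adv. Math. \textbf{311} (2017), 649--661.

\bibitem[KL17]{KL}
Y.-H. Kiem and K.-S. Lee, \emph{Fano visitors, Fano dimension and Fano orbifolds},
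preprint, 2017.

\bibitem[Kuz19]{Kuz}
A.~Kuznetsov, \emph{Embedding derived categories of Enriques surfaces in derived
categories of Fano varieties}, Izv. Math. \textbf{83} (2019), 534--539.

\bibitem[Nar17]{Nar}
M.~S. Narasimhan, \emph{Derived categories of moduli spaces of vector bundles on curves},
J. Geom. Phys. \textbf{122} (2017), 53--58.

\bibitem[Orl93]{Orl}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of
coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[Tha94]{Tha}
M.~Thaddeus, \emph{Stable pairs, linear systems and the Verlinde formula}, Invent. Math.
\textbf{117} (1994), 317--353.

\bibitem[Tuf26]{Tufo}
F.~Tufo, \emph{On the Fano dimension of an Enriques surface}, arXiv:2602.03385.

\end{thebibliography}

\end{document}
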